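\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Stability, Zipf's law and large deviations\\ for superlinear Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intensity of a nonlinear Hawkes process is a function $\lambda$ of a weighted sum of past events. The general theory requires $\lambda$ to grow at most linearly, which excludes the exponential rate common in applications. We study processes with i.i.d.\ real marks and a smooth, decreasing, integrable exciting function, with no bound on the growth of $\lambda$. We first prove that a stationary version exists whenever the marks have nonpositive mean, and that for superlinear $\lambda$ this condition is necessary. We then prove the tail law predicted by Kanazawa and Sornette, including Zipf's law for the intensity, and show that it holds exactly when $\int^\infty z\,dz/\lambda(z)<\infty$. For centered marks the number of points then grows like $t^2$, with a $\frac12$-stable limit. Finally, we prove a large deviation principle for superlinear rates, including explosive ones, and find the critical exponent of the moment generating function.
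\end{abstract}

\noindent\emph{AMS subject classifications.} 60G55, 60F10, 60G10.\\
\emph{Key words and phrases.} Hawkes processes, point processes, stability, Zipf's law, large deviations.

\section{Introduction}

Let $N$ be a simple point process with points $0<\tau_1<\tau_2<\cdots$, and let $N_t$ count the points in $(0,t]$. The points carry i.i.d.\ real marks $Y_i$, distributed as $Y$, each independent of what precedes it. We call $N$ a nonlinear Hawkes process if its intensity at time $t$ is $\lambda(Z_{t-})$, where
\begin{equation}
Z_t=\sum_{\tau_i\le t}Y_i\,h(t-\tau_i).
\end{equation}
Here $h$ is the exciting function and $\lambda$ is the rate function. For positive $h$ and increasing $\lambda$, a positive mark encourages further points and a negative mark inhibits them. The unmarked process corresponds to $Y\equiv1$.

The linear process, with $Y\equiv1$ and $\lambda(z)=a+z$, goes back to Hawkes \cite{Hawkes} and has a branching structure. If $\|h\|_{L^1}<1$ and $\int th(t)\,dt<\infty$, Bordenave and Torrisi \cite{BT} showed that $(N_t/t\in\cdot)$ satisfies a large deviation principle (LDP) with rate function
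\begin{equation}
I(x)=x\log\frac{x}{a+x\|h\|_{L^1}}-x+x\|h\|_{L^1}+a,\qquad x\ge0.
\end{equation}

For nonlinear $\lambda$ the branching structure is lost. Br\'emaud and Massouli\'e \cite{BM} constructed a stationary version when $\lambda$ is Lipschitz with constant less than $1/\|h\|_{L^1}$. See Massouli\'e \cite{Mas} for marked processes and Karabash \cite{Kar} for weaker conditions. Zhu \cite{Zhu15} proved the LDP for sublinear $\lambda$ when $h$ is a sum of exponentials, so that the process is Markovian. He then obtained a process-level LDP for decreasing $h$ and sublinear Lipschitz $\lambda$ in \cite{Zhu14}. Cattiaux, Colombani and Costa \cite{CCC} treated inhibition with compactly supported $h$, and Wang and Zhu \cite{WZ} proved moderate deviations. In all of these works $\lambda$ grows at most linearly.

Applications often call for $\lambda(z)=\lambda_0e^{\beta z}$. This is the usual choice for neural spike trains \cite{Tru}. With signed marks it also models the activation of earthquakes by stress \cite{OS}. Much less is known about such rates. Explosion of the unmarked process is studied in Zhu \cite{ZhuT}. Bielecki, Jakubowski, Kirchner and Niew\k{e}g{\l}owski \cite{BJKN} give explosion criteria for the unmarked process with exponential rate, and prove stability when $h$ has compact support and is sufficiently negative near zero. When $h$ is a single exponential, $Z$ is a one-dimensional Markov process of the kind studied in \cite{Last,BL}.

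Kanazawa and Sornette \cite{KS1,KS2} predicted a universal law for the marked process. Suppose that $\lambda(z)/z^2\to\infty$, that $h(0)=1$, and that the marks are two-sided and light-tailed with $\E[Y]\le0$. Then the stationary law $\pi$ of $Z$ should satisfy
\begin{equation}\label{KS}
\pi(dz)\approx c\,\frac{e^{-\kappa z}}{\lambda(z)}\,dz,\qquad z\to\infty,
\end{equation}
whatever the shape of $h$. Here $\kappa$ is the largest root of $\E[e^{\kappa Y}]=1$. For centered marks and exponential rate, \eqref{KS} is Zipf's law for the intensity. Their derivation is formal: it takes the stationary law for granted and discards the transport term in an infinite-dimensional master equation. To our knowledge there has been no proof of \eqref{KS} for general $h$, or of the existence of $\pi$, and no LDP in the superlinear case.

In this paper we settle these questions for a class of decreasing exciting functions that contains positive sums of exponentials and all integrable power laws $(1+t)^{-p}$.

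We first prove that if $\E[Y]\le0$, then a stationary version exists, however fast $\lambda$ grows. If $\E[Y]>0$ and $\lambda$ is superlinear, there is none. If $\E[Y]\le0$, $\log\lambda$ is Lipschitz and $\int th(t)\,dt<\infty$, the stationary version is unique and attracts the process in total variation (Theorem~\ref{stab}).

Next we prove \eqref{KS} for every stationary version, for nonarithmetic marks and in the sense of local averages (Theorem~\ref{tail}). The constant $c$ is positive if and only if
\begin{equation}\label{int}
\int_0^\infty\frac{z}{\lambda(z)}\,dz<\infty,
\end{equation}
which is slightly stronger than the condition in \cite{KS1}. For centered marks of variance $\sigma^2$ and exponential rate we obtain
\begin{equation}
\PP\bigl(\lambda(Z)>x\bigr)\sim\frac{2v}{\beta\sigma^2x},\qquad\text{where } v=-\frac{\E[Z]}{\|h\|_{L^1}}>0.
\end{equation}
Thus $Z$ has negative mean although the marks are centered. The intensity has infinite mean, and the law of large numbers is replaced by
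\begin{equation}
\frac{N_t}{t^2}\Longrightarrow\frac{v^2}{\sigma^2\chi^2},
\end{equation}
where $\chi$ is standard normal (Theorem~\ref{stable}).

Finally, we prove the LDP for $(N_t/t\in\cdot)$ for superlinear $\lambda$ and marks of any mean (Theorem~\ref{ldp}). If $z^{-1}\log\lambda(z)\to\beta$, the rate function is convex on $[0,\infty)$ with asymptotic slope $-\log\inf_{s\ge-\beta}\E[e^{sY}]$.

The proofs avoid contraction, which is not available here. We view $Z$ as a time-changed random walk minus its own moving average, and dominate it by a reflected process that has a Lyapunov function for every $\lambda$. Some other ingredients are borrowed. The state space is that of Karabash \cite{Kar}. Uniqueness through absolute continuity follows the approach of Johansson and \"Oberg \cite{JO} to $g$-measures. Condition \eqref{int} is the analog of the test for a driftless diffusion to be a strict local martingale; see Delbaen and Shirakawa \cite{DS}. The gluing of blocks in Section~\ref{secldp} is a form of the classical subadditivity method \cite{DZ}.

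\section{Three a priori lemmas}

The following assumptions hold throughout.
\begin{itemize}
\item[(A1)] $h:[0,\infty)\to(0,\infty)$ is $C^2$ and integrable, $h(0)=1$, $h'<0$, and $|h'|+|h''|\le c_hh$ for some constant $c_h$.
\item[(A2)] $\lambda:\R\to(0,\infty)$ is continuous and nondecreasing.
\item[(A3)] $\E|Y|^3<\infty$ and $\PP(Y>0)>0$.
\end{itemize}
The condition $h(0)=1$ only fixes the scale of the marks. After this normalization, (A1) holds for every integrable completely monotone $h$ with $h''(0)<\infty$.

Let $F$ be the law of $Y$, and put $\mu=\E[Y]$, $\sigma^2=\operatorname{Var}(Y)$ and $\phi(s)=\E[e^{sY}]$. Put $\rho=-h'$, which is a probability density, and $H(t)=\int_t^\infty h$. Note that $h\le c_hH$. Convolutions in time are taken over $[0,t]$. Constants $c,C>0$ may depend on $h,\lambda,F$ and on the exponents $\kappa,\theta$ under discussion. Any other dependence is indicated.

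We describe the past by its effect on the future. Let $C_0$ be the space of continuous functions on $[0,\infty)$ vanishing at infinity, with the supremum norm $\|\cdot\|$. Take $g\in C_0$ and i.i.d.\ standard exponential variables $\xi_i$ independent of the marks. Define the points recursively by
\begin{equation}
Z_t=g(t)+\sum_{\tau_i\le t}Y_ih(t-\tau_i),\qquad
\Lambda_t=\int_0^t\lambda(Z_s)\,ds,\qquad
\Lambda_{\tau_n}=\xi_1+\cdots+\xi_n.
\end{equation}
We set $\tau_0=0$, $\tau_\infty=\lim\tau_n$, and $N_t=\infty$ for $t\ge\tau_\infty$. The law of the process is $\PP_g$, so that $\PP_0$ corresponds to the empty past. Let $S_n=Y_1+\cdots+Y_n$ and $M_t=S_{N_t}$. Integration by parts gives
\begin{equation}\label{basic}
Z_t=g(t)+M_t-(\rho*M)_t=g(t)+h(t)M_t+\int_0^t(M_t-M_{t-u})\rho(u)\,du.
\end{equation}

The process
\begin{equation}
G_t(u)=g(t+u)+G^\circ_t(u),\qquad G_t^\circ(u)=\sum_{\tau_i\le t}Y_ih(t+u-\tau_i),
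\end{equation}
is Markov on $C_0$, and $Z_t=G_t(0)$. A \emph{stationary law} is a probability measure $\Pi$ on $C_0$ such that, under $\PP_\Pi=\int\PP_g\,\Pi(dg)$, there is no explosion and every $G_t$ has law $\Pi$. Its extension to negative times is a stationary Hawkes process on $\R$, in which $Z_t$ is the limit in probability of $\sum_{s<\tau_i\le t}Y_ih(t-\tau_i)$ as $s\to-\infty$. Conversely, a stationary Hawkes process for which this series converges absolutely defines a stationary law.

We use two changes of measure. Let $\PP^s_g$ be the law obtained when the marks have distribution $F_s(dy)=e^{sy}F(dy)/\phi(s)$. If an event $A$ depends only on $Y_1,\dots,Y_n$ and the $\xi_i$, as do $\tau_{n+1}$ and the path before it, then
\begin{equation}\label{tilt}
\PP_g(A)=\phi(s)^n\,\E^s_g[e^{-sS_n};A].
\end{equation}
Next, on finite marked configurations in $(0,t]$,
\begin{equation}\label{gir}
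\frac{d\PP_{g'}}{d\PP_g}=\exp\Bigl\{\int_0^ta_s\,dN_s-\int_0^t(e^{a_s}-1)\,d\Lambda_s\Bigr\},\qquad
a_s=\log\frac{\lambda(Z_{s-}+g'(s)-g(s))}{\lambda(Z_{s-})},
\end{equation}
where $g'\in C_0$, and $Z$ and $\Lambda$ are computed with $g$.

Let $\ell_0=0$ and $\ell_{j+1}=\min\{n>\ell_j:S_n<S_{\ell_j}\}$ be the descending ladder epochs. If $\mu\le0$, they are finite, $\E|S_{\ell_1}|<\infty$ and $\PP(\ell_1>n)\le Cn^{-1/2}$; see Feller \cite[Chapters XII and XVIII]{Fel}.

\begin{lemma}\label{ladder}
Assume $\mu\le0$ and let $g\in C_0$. For each $t$ we have $N_t\le\ell_Q$, where $Q$ is Poisson with mean $\int_0^t\lambda(g(s))\,ds$ and independent of the marks. In particular there is no explosion. Moreover, for $\delta>0$,
\begin{equation}\label{lad}
\E_g\Bigl[\sup_{t\le1}M_t^-\Bigr]\le C(1+\|g\|),\qquad
\E_g[1\wedge\delta^2N_1]\le C\delta(1+\|g\|).
\end{equation}
\end{lemma}

\begin{proof}
On the interval $[\tau_{\ell_j},\tau_{\ell_j+1})$ the process $M$ is at its running minimum. By \eqref{basic}, on this interval
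\begin{equation}\label{atmin}
Z_s\le g(s)+h(s)M_s\le g(s).
\end{equation}
The integral of $\lambda(Z_s)$ over the interval is $\xi_{\ell_j+1}$. The variables $\xi_{\ell_j+1}$, $j\ge0$, are i.i.d.\ exponential and independent of the marks. If $N_t>\ell_j$, the first $j+1$ of these intervals lie in $[0,t]$, so the sum of the first $j+1$ variables is at most $\int_0^t\lambda(g(s))\,ds$. This proves the first claim.

Let $j_0$ be the first $j$ with $S_{\ell_j}\le-\|g\|/h(1)$. By renewal theory $\E[j_0]\le C(1+\|g\|)$. For $j\ge j_0$ and $s\le1$, \eqref{atmin} gives $Z_s\le0$. The same argument therefore yields $N_1\le\ell_{j_0+Q'}$, with $Q'$ Poisson of mean $\lambda(0)$ and independent of the marks. Both bounds now follow from Wald's identity. For the second, we use the subadditivity of $x\mapsto1\wedge x$ and the bound $\E[1\wedge\delta^2\ell_1]\le C\delta$.
\end{proof}

The next lemma is the key estimate. For $f\in C_0$ and $A,\kappa\ge0$, define
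\begin{equation}
\Psi_A(f)=\sup_{u\ge A}|f(u)|,\qquad
\Psi^\kappa(f)=e^{\kappa f(0)}\bigl(f(0)^++\Lip f\bigr),
\end{equation}
where $\Lip f\in[0,\infty]$ is the Lipschitz constant of $f$.

\begin{lemma}\label{key}
Assume $\mu\le0$, and let $\kappa\ge0$ satisfy $\phi(\kappa)\le1$. There are $C$ and $x_0$ such that, for all $g\in C_0$ and $A,T\ge0$,
\begin{equation}\label{keyb}
\int_0^T\E_g\Bigl[\frac{\Psi_A(G_t^\circ)}{H(A)}+\Psi^\kappa(G^\circ_t)\Bigr]dt
\le C+C\int_0^T\lambda(x_0+g(t))\,dt.
\end{equation}
Every stationary law satisfies $\int\Psi_A\,d\Pi\le CH(A)$ and $\int\Psi^\kappa\,d\Pi\le C$.
\end{lemma}

\begin{proof}
\emph{Step 1: a dominating process.} Let $\bar h=h/\|h\|_{L^1}$. Since $h$ decreases, $(h*\bar h)(t)\ge2h(t)\int_0^{t/2}\bar h$. Hence $2h*\bar h\ge3h$ on some half-line $[t_0,\infty)$. Choose $\varepsilon>0$ with $3\varepsilon\le\min_{[0,t_0]}\rho$. Then
\begin{equation}
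k:=\rho-3\varepsilon h+2\varepsilon\,h*\bar h\ge0\quad\text{on }[0,\infty).
\end{equation}
Define $X$ by $X_t=0$ for $t\le0$ and
\begin{equation}
X_t'=-3\varepsilon X_t+2\varepsilon(\bar h*X)_t\quad\text{between points},\qquad
X_{\tau_i}=(X_{\tau_i-}+Y_i)^+.
\end{equation}
The linear flow preserves nonnegativity and does not raise the running maximum. Thus $0\le X_t\le\sum_{\tau_i\le t}Y_i^+$. With $R_t=\sum_{\tau_i\le t}(X_{\tau_i-}+Y_i)^-$ we have
\[
dM=dX+(3\varepsilon X-2\varepsilon\,\bar h*X)\,dt-dR.
\]
Integrating by parts,
\begin{equation}\label{Grep}
\begin{split}
G^\circ_t(u)={}&h(u)X_t-\int_0^t\rho(t+u-s)X_s\,ds\\
&+\int_0^th(t+u-s)\bigl[(3\varepsilon X_s-2\varepsilon(\bar h*X)_s)\,ds-dR_s\bigr].
\end{split}
\end{equation}
At $u=0$ this gives
\begin{equation}\label{dom}
Z_t-g(t)=G_t^\circ(0)=X_t-(k*X)_t-(h*dR)_t\le X_t-(h*dR)_t.
\end{equation}
In particular, the intensity is at most $\lambda(x+g(t))$ whenever $X_t\le x$.

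\emph{Step 2: a Lyapunov function.} Let $\psi(x)=x+e^{\kappa x}$ and $W(x)=\psi(x)+\frac12\sqrt{1+x}$. Put
\[
\Delta(x)=\E\bigl[W((x+Y)^+)-W(x)+(x+Y)^-\bigr].
\]
Let $r(x)=\E[(x+Y)^-]$, so that $r(x)\le x^{-2}\E|Y|^3$. If $\mu<0$, the concavity of the square root and the bound $\phi(\kappa)\le1$ give $\Delta(x)\le\mu+3r(x)+\PP(Y<-x)$. If $\mu=0$, then $\kappa=0$, and Taylor's formula on $\{|Y|\le x\}$ gives $\Delta(x)\le3r(x)-cx^{-3/2}$ for large $x$. In both cases there is $x_0$ with
\begin{equation}\label{jump}
\Delta(x)\le C\,1_{\{x\le x_0\}}.
\end{equation}

Between points, the convexity of $\psi$ gives
\[
\frac{d}{dt}\psi(X_t)\le-\varepsilon X_t\psi'(X_t)+2\varepsilon\int_0^\infty\bar h(u)\bigl[\psi(X_{t-u})-\psi(X_t)\bigr]du.
\]
The last term has nonpositive integral over any interval $[0,T]$, because $\psi\ge\psi(0)$. The derivative of $\frac12\sqrt{1+X_t}$ is at most $\frac\varepsilon2(\bar h*X)_t$, whose integral is at most $\frac\varepsilon2\int_0^TX_t\,dt$. Since $\psi'\ge1$, the flow changes $W(X)$ during $[0,T]$ by at most $-\frac\varepsilon2\int_0^TX_t\psi'(X_t)\,dt$.

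Now add the jumps up to $T\wedge\tau_n$ and take expectations. By \eqref{jump} and \eqref{dom}, the expected sum of the jumps of $W(X)+R$ is at most $C\int_0^T\lambda(x_0+g(t))\,dt$. Letting $n\to\infty$, we obtain
\begin{equation}\label{XR}
\E_g\Bigl[R_T+\int_0^TX_te^{\kappa X_t}\,dt\Bigr]\le C+C\int_0^T\lambda(x_0+g(t))\,dt.
\end{equation}

\emph{Step 3: proof of \eqref{keyb}.} By \eqref{Grep} and (A1), $|G_t^\circ(u)|+|\partial_uG_t^\circ(u)|\le CB_t(u)$, where
\[
B_t(u)=h(u)X_t+\int_0^th(t+u-s)\bigl[(X_s+(\bar h*X)_s)\,ds+dR_s\bigr]
\]
is nonincreasing in $u$. We have $\int_0^TB_t(A)\,dt\le CH(A)(R_T+\int_0^TX_t\,dt)$, which handles $\Psi_A$. By \eqref{dom},
\[
\Psi^\kappa(G^\circ_t)\le Ce^{\kappa X_t}\bigl[X+h*X+h*\bar h*X\bigr]_t+Ce^{\kappa X_t}e^{-\kappa(h*dR)_t}(h*dR)_t.
\]
For the first term, use $e^{\kappa x}y\le xe^{\kappa x}+ye^{\kappa y}$ for $x,y\ge0$. The second term equals $C(h*dR)_t$ if $\kappa=0$, and is at most $Ce^{\kappa X_t}\le C(1+X_te^{\kappa X_t})$ if $\kappa>0$. So \eqref{XR} implies \eqref{keyb}.

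\emph{Step 4: stationary laws.} Let $\Psi$ be $\Psi_A/H(A)$ or $\Psi^\kappa$. It is nonnegative and lower semicontinuous on $C_0$, so it is an increasing limit of bounded Lipschitz functions $\Psi_{(n)}$. Since $\|G_t-G_t^\circ\|\to0$, \eqref{keyb} gives
\[
\limsup_{T\to\infty}\frac1T\int_0^T\E_g[\Psi_{(n)}(G_t)]\,dt\le C\lambda(x_0)\qquad\text{for every }g.
\]
Integrate against $\Pi$, use the reverse Fatou lemma, and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{escape}
Assume $\mu>0$ and $\lambda(z)/z\to\infty$. For every $g\in C_0$, with positive $\PP_g$-probability we have both $\tau_n\le1+\log n$ for all $n\ge1$ and $Z_t\to\infty$ as $t\uparrow\tau_\infty$.
\end{lemma}

\begin{proof}
Put $a=h(1)/2$. For some $A$, the event that $|S_n-\mu n|\le a\mu n/4+A$ for all $n$ has positive probability, and we work on it. Set $N_t=0$ for $t<0$. If $N_{t-1}\le N_t/2$, then
\[
(\rho*N)_t\le(1-h(1))N_t+h(1)N_{t-1}\le(1-a)N_t,
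\]
and \eqref{basic} gives
\begin{equation}\label{up}
Z_t\ge a\mu N_t/2-A',\qquad A'=2A+\|g\|.
\end{equation}
Choose $j_0\ge1$ such that $\lambda(a\mu2^{j-1}-A')\ge2^{j+4}$ for $j\ge j_0$, and write $t_j=\tau_{2^j}$. Given the marks, with positive probability $\xi_1+\cdots+\xi_n\le2n$ for all $n$ and $t_{j_0}\le\frac12$. The latter only requires finitely many $\xi_i$ to be small.

Suppose that $j\ge j_0$ and $t_j-t_{j-1}\le\frac12$. For $t_j\le t<t_{j+1}\wedge(t_j+\frac12)$ we have $N_{t-1}<2^{j-1}\le N_t/2$. So \eqref{up} holds and $\lambda(Z_t)\ge2^{j+4}$. As $\Lambda_{t_{j+1}}\le2^{j+2}$, it follows that $t_{j+1}-t_j\le\frac14$. By induction this holds for all $j\ge j_0$, and \eqref{up} holds on $[t_{j_0},\tau_\infty)$. Both claims follow.
\end{proof}

\section{Stability for nonlinear Hawkes processes with arbitrary rate function}

Let $\omega^{(t)}$ be the marked point process after time $t$, shifted back to the origin.

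\begin{theorem}\label{stab}
\begin{itemize}
\item[(i)] If $\mu\le0$, the process does not explode and has a stationary law.
\item[(ii)] Assume that $\mu\le0$, that $\log\lambda$ is Lipschitz and that $\int_0^\infty th(t)\,dt<\infty$. Then the stationary law $\Pi$ is unique, and the laws of $\omega^{(0)}$ under $\PP_0$ and $\PP_\Pi$ are equivalent. Moreover, the law of $\omega^{(t)}$ under $\PP_0$ converges in total variation to the law of $\omega^{(0)}$ under $\PP_\Pi$.
\item[(iii)] If $\mu>0$ and $\lambda(z)/z\to\infty$, there is no stationary law.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Nonexplosion is in Lemma~\ref{ladder}. Let $g_n\to g$ in $C_0$, and use the same $Y_i$ and $\xi_i$ for all $n$. By induction on $i$, each $\tau_i$ converges. Almost surely $\tau_i\to\infty$ and no $\tau_i$ equals a given $t>0$, so $G_t$ converges in $C_0$. Thus $G$ is a Feller process. By \eqref{keyb} with $\kappa=0$ and the Arzel\`a--Ascoli theorem, the measures $T^{-1}\int_0^T\PP_0(G_t\in\cdot)\,dt$, $T\ge1$, are tight. By the Krylov--Bogoliubov argument, every limit point is a stationary law.

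(ii) In this part we regard $\PP_g$ and $\PP_\Pi$ as laws of $\omega^{(0)}$. Let $\mathcal G=\{g:\int_0^\infty\Psi_A(g)\,dA<\infty\}$. Since $\int H<\infty$, Lemma~\ref{key} shows that every stationary law is carried by $\mathcal G$. We claim that
\begin{equation}\label{ac}
\PP_g\ll\PP_{g'}\qquad\text{for all }g,g'\in\mathcal G.
\end{equation}
The function $\delta(t)=\Psi_t(g)+\Psi_t(g')$ is bounded, nonincreasing and integrable. By \eqref{keyb}, $\int_0^T\E_g[1+\|G_t\|]\,dt\le C_g(1+T)$. The Markov property, \eqref{lad} and an integration by parts give
\[
\int_0^\infty\E_g\bigl[1\wedge\delta(t)^2(N_{t+1}-N_t)\bigr]dt\le C\int_0^\infty\delta(t)\,\E_g[1+\|G_t\|]\,dt<\infty.
\]
So for some $s\in[0,1]$ the series $\sum_m\delta(s+m)^2(N_{s+m+1}-N_{s+m})$ converges almost surely. Hence $\int_0^\infty\delta^2\,dN<\infty$. This increasing process has bounded jumps, so its compensator $\int_0^\infty\delta^2\,d\Lambda$ is also finite almost surely.

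In \eqref{gir} we have $|a_s|\le C\delta(s)$. The logarithm of the density is
\[
\int_0^ta_s\,(dN_s-d\Lambda_s)-\int_0^t(e^{a_s}-1-a_s)\,d\Lambda_s.
\]
The first term is a local martingale whose predictable quadratic variation has a finite limit. The second term converges absolutely. So the density has a strictly positive limit $\mathcal L$, $\PP_g$-almost surely. By Fatou's lemma $\PP_{g'}\ge\mathcal L\cdot\PP_g$, which proves \eqref{ac}. It follows that $\PP_\Pi$ is equivalent to $\PP_g$ for every $g\in\mathcal G$ and every stationary law $\Pi$.

We show next that $\bigcap_t\sigma(\omega^{(t)})$ is $\PP_\Pi$-trivial. Let $A$ belong to it, with $\PP_\Pi(A)>0$, and write $A=\{\omega^{(n)}\in A_n\}$. By stationarity $\PP_\Pi(A_n)=\PP_\Pi(A)$. Since $\PP_\Pi\ll\PP_g$, we have $m(g):=\inf_n\PP_g(A_n)>0$ for $g\in\mathcal G$. By the Markov property and martingale convergence, $\PP_{G_n}(A_n)\to1_A$ almost surely. Therefore, for every $\eta>0$,
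\[
\PP_\Pi(A^c)\le\liminf_n\PP_\Pi\bigl(\PP_{G_n}(A_n)<\eta\bigr)\le\Pi(m<\eta).
\]
The right side tends to $0$ with $\eta$, so $\PP_\Pi(A)=1$.

Let $\mathbb Q\ll\PP_\Pi$ have density $f$. The total variation distance between $\PP_\Pi$ and the $\mathbb Q$-law of $\omega^{(t)}$ is $\frac12\E_\Pi|\E_\Pi[f\,|\,\omega^{(t)}]-1|$. It tends to $0$ by reverse martingale convergence. Taking $\mathbb Q=\PP_0$ gives the stated convergence. Taking $\mathbb Q=\PP_{\Pi'}$, for another stationary law $\Pi'$, gives $\PP_{\Pi'}=\PP_\Pi$. Finally, $G^\circ_t$ is a function of $\omega^{(0)}$, and its law under $\PP_\Pi$ converges weakly to $\Pi$. Hence $\Pi'=\Pi$.

(iii) Under a stationary law, Lemma~\ref{escape} would give $Z_t\to\infty$ as $t\to\infty$ with positive probability. This is impossible, because the law of $Z_t$ does not depend on $t$.
\end{proof}

\section{Tail asymptotics for stationary Hawkes processes: Zipf's law}

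In this section we assume one of the following.
\begin{itemize}
\item[(a)] $\mu=0$. We then put $\kappa=0$ and $\gamma=\sigma^2/2$.
\item[(b)] $\mu<0$, and for some $\kappa>0$ we have $\phi(\kappa)=1$ and $\E[Ye^{\kappa Y}]<\infty$. We then put $\gamma=\E[Ye^{\kappa Y}]/\kappa$.
\end{itemize}
In both cases $\gamma=\E\int_0^Yye^{\kappa y}\,dy>0$.

Let $\Pi$ be any stationary law, and let $\pi$ be the law of $Z_0$. By Lemma~\ref{key}, $\Pi$-almost every $g$ is Lipschitz. Let $D_t=\limsup_{u\downarrow0}(G_t(u)-G_t(0))/u$. This is a stationary process, and
\begin{equation}\label{drift}
Z_t=Z_0+M_t+\int_0^tD_s\,ds.
\end{equation}
Lemma~\ref{key}, applied with the exponents $0$ and $\kappa$, gives
\begin{equation}\label{mom}
\E_\Pi\bigl[|Z_0|+|D_0|+e^{\kappa Z_0}(Z_0^++|D_0|)\bigr]<\infty.
\end{equation}
Define $v=\E_\Pi[e^{\kappa Z_0}D_0]$.

\begin{theorem}\label{tail}
\begin{itemize}
\item[(i)] We have $v\ge0$, and $v>0$ if and only if \eqref{int} holds. In case (a),
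\begin{equation}\label{vform}
v=-\E_\Pi[M_1]=-\E_\Pi[Z_0]/\|h\|_{L^1}.
\end{equation}
\item[(ii)] If $Y$ is nonarithmetic, that is, not supported on $d\mathbb Z$ for any $d>0$, then for every $b>0$,
\begin{equation}\label{local}
\lim_{w\to\infty}\int_{(w,w+b]}e^{\kappa z}\lambda(z)\,\pi(dz)=\frac{v}{\gamma}\,b.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Put $\nu(dz)=e^{\kappa z}\lambda(z)\pi(dz)$ and $V(z)=\int_0^ze^{\kappa y}\,dy$. Then $\E[V(Y)]=0$ and $V(z+y)=V(z)+e^{\kappa z}V(y)$. Define
\[
q(y)=\begin{cases}\E[(V(Y)-V(y))^+],&y\ge0,\\ \E[(V(y)-V(Y))^+],&y\le0.\end{cases}
\]
The function $q$ is continuous, nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$, and $q(0)>0$. By Fubini's theorem $\int q=\gamma$, so $\sum_{n\in\mathbb Z}\sup_{[n,n+1]}q<\infty$. Also $e^{-\kappa y}q'(y)=\PP(Y\le y)-1_{\{y>0\}}$ almost everywhere. Hence, in the sense of distributions,
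\begin{equation}\label{qeq}
q''-\kappa q'=F_\kappa-\delta_0.
\end{equation}

\emph{Step 1: a balance equation.} Let $f_w(z)=V(z\wedge w)$. Writing $f_w=V-(V-V(w))^+$, we find
\[
\E[f_w(z+Y)]-f_w(z)=-e^{\kappa z}q(w-z).
\]
So for $\Pi$-almost every $g$, all $w$ and all $t\le1$,
\begin{equation}\label{ito}
\E_g[f_w(Z_t)]=f_w(g(0))+\E_g\int_0^te^{\kappa Z_s}\bigl[D_s1_{\{Z_s<w\}}-\lambda(Z_s)q(w-Z_s)\bigr]ds.
\end{equation}
Indeed, $f_w$ is Lipschitz, so the formula holds with $t\wedge\tau_n$ in place of $t$. We then let $n\to\infty$, using monotone convergence for the term containing $q$ and dominated convergence for the others. To dominate the left side, note that $f_w$ is bounded in case (b). In case (a), $|f_w(Z_t)|\le|w|+|Z_0|+\sup_{s\le1}M_s^-+\int_0^1|D_s|\,ds$, which is integrable by \eqref{lad} and \eqref{mom}.

Integrating \eqref{ito} against $\Pi$ with $t=1$ gives
\begin{equation}\label{bal}
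\int q(w-z)\,\nu(dz)=\E_\Pi[e^{\kappa Z_0}D_0;\,Z_0<w].
\end{equation}
By \eqref{mom}, the right side is bounded and tends to $v$ as $w\to\infty$. Hence $v\ge0$ and
\begin{equation}\label{tb}
\sup_w\nu([w,w+1])<\infty.
\end{equation}

In case (a), \eqref{drift} gives $\E_\Pi[M_t]=-vt$. Take expectations in $\int_0^TZ_t\,dt=\int_0^Tg(t)\,dt+(h*M)_T$, divide by $T$ and let $T\to\infty$. This proves \eqref{vform}.

\emph{Step 2: proof of (ii).} By \eqref{tb}, the translates $\nu(w+\cdot)$ are vaguely relatively compact. Let $\nu_\infty$ be a limit point as $w\to\infty$. By \eqref{bal} and \eqref{tb}, $q*\nu_\infty\equiv v$, where convolution is now on $\R$. For $\zeta\in C_c^\infty(\R)$, the function $u=\zeta*\nu_\infty$ is bounded and continuous. By \eqref{qeq},
\[
F_\kappa*u-u=(\zeta''-\kappa\zeta')*q*\nu_\infty=0.
\]
The Choquet--Deny theorem \cite{CD} states that a bounded continuous solution of $F_\kappa*u=u$ is constant when $F_\kappa$ is nonarithmetic. So $\nu_\infty$ is a multiple of Lebesgue measure. Since $\int q=\gamma$, the multiple is $v/\gamma$. This proves \eqref{local}.

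\emph{Step 3: $v>0$ implies \eqref{int}.} By \eqref{bal} and \eqref{tb}, there is $b$ such that $\nu([w-b,w+b])\ge v/(2q(0))$ for all large $w$. By \eqref{mom}, $\int z^+\lambda(z)^{-1}\nu(dz)<\infty$. Since $\lambda$ is nondecreasing, \eqref{int} follows.

\emph{Step 4: \eqref{int} implies $v>0$ in case (a).} Suppose that \eqref{int} holds and $v=0$. Write $|g|_1=1+\|g\|+\Lip g$ and
\[
O_g(w)=\E_g\int_0^1\lambda(Z_s)q(w-Z_s)\,ds.
\]
The process $M$ is a local martingale. By \eqref{lad} it is a supermartingale on $[0,1]$, with $\E_g|M_t|\le2\E_g[M_t^-]\le C|g|_1$. By \eqref{basic}, $|D_t|\le\Lip g+C|M_t|+C\int_0^t|M_s|\,ds$. So for some $C_1\ge1$,
\begin{equation}\label{C1}
\E_g[|Z_t|+|D_t|]\le C_1|g|_1,\qquad t\le1.
\end{equation}

By \eqref{bal} and Fatou's lemma, $\liminf_{w\to\infty}O_g(w)=0$ for $\Pi$-almost every $g$. Letting $w\to\infty$ along a suitable sequence in \eqref{ito}, we get
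\begin{equation}\label{low}
\E_g[Z_t]\ge g(0)-C_1t|g|_1,\qquad t\le1.
\end{equation}
On the other hand, \eqref{ito} and \eqref{C1} give $O_g(w)\le C|g|_1$ for all $w\ge0$. Multiply this by $w/\lambda(w)$ and integrate over $w\ge a$, where $a\ge1$. For $z\ge a+1$,
\[
\lambda(z)\int_a^\infty q(w-z)\frac{w\,dw}{\lambda(w)}\ge(z-1)\int_{-1}^0q\ge cz.
\]
Therefore
\begin{equation}\label{high}
\int_0^1\E_g[Z_t^+]\,dt\le a+1+C|g|_1\int_a^\infty\frac{w\,dw}{\lambda(w)}.
\end{equation}

Let $K=2(1+c_h)/h(1)$ and $\mathcal K=\{g:|g|_1\le Kg(0)\}$. For $g\in\mathcal K$, \eqref{low} shows that the left side of \eqref{high} is at least $g(0)/(2C_1K)$. By \eqref{int} we can fix $a$ so large that the last term of \eqref{high} is at most $g(0)/(4C_1K)$ on $\mathcal K$. Then
\begin{equation}\label{bdd}
g(0)\le4C_1K(a+1)\qquad\text{for $\Pi$-almost every }g\in\mathcal K.
\end{equation}

Now choose $y_0>0$ with $\PP(Y\ge y_0)>0$, and start from any Lipschitz $g$. With positive probability $(0,1]$ contains exactly $n$ points, all with marks at least $y_0$. In that case
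\[
G_1(0)\ge h(1)S_n-\|g\|,\qquad|G_1|_1\le|g|_1+(1+c_h)S_n.
\]
For large $n$ it follows that $G_1\in\mathcal K$ and that $G_1(0)$ exceeds the bound in \eqref{bdd}. Since $G_1$ has law $\Pi$ under $\PP_\Pi$, this is a contradiction.

\emph{Step 5: \eqref{int} implies $v>0$ in case (b).} Under $\PP_g^\kappa$ we have $S_n/n\to\kappa\gamma>0$. Put $b=\|g\|+1$ and
\[
\Sigma=\sum_{n\ge0}\frac{(1+|S_n|)\,\xi_{n+1}}{\lambda(S_n-b)}.
\]
Given the marks, this series has finite mean, by \eqref{int}. Its terms are then independent and can be arbitrarily small. So the event $A=\{\Sigma<1/(1+c_h)\}$ has positive $\PP^\kappa_g$-probability.

On $A$ we have $|Z_t-M_t|<b$ for all $t<\tau_\infty$, and $\tau_\infty<1$. Indeed, $Z-M=g-\rho*M$ is continuous. As long as $|Z-M|\le b$, the time spent with $N=n$ is at most $\xi_{n+1}/\lambda(S_n-b)$. Hence $\int_0^t(1+|M_s|)\,ds\le\Sigma$, which gives $t<1$ and $|(\rho*M)_t|\le c_h\Sigma<1$.

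By compensation and \eqref{tilt},
\begin{align*}
\nu((-\infty,w])&=\sum_{n\ge0}\E_\Pi\bigl[e^{\kappa Z_{\tau_{n+1}-}};\ \tau_{n+1}\le1,\ Z_{\tau_{n+1}-}\le w\bigr]\\
&\ge\int e^{-\kappa b}\,\E^\kappa_g\bigl[\#\{n:S_n\le w-b\};\,A\bigr]\,\Pi(dg).
\end{align*}
Fatou's lemma gives $\liminf_{w\to\infty}\nu((-\infty,w])/w>0$. If $v$ were $0$, then \eqref{bal} would give $\nu([w,w+1])\to0$. Since $\nu((-\infty,0])\le\lambda(0)$, this is impossible.
\end{proof}

\begin{corollary}
Let $Y$ be nonarithmetic and $\lambda(z)=\lambda_0e^{\beta z}$ with $\beta>0$. Then $v>0$ and, as $x\to\infty$,
\begin{equation}
\PP_\Pi\bigl(\lambda(Z_0)>x\bigr)\sim\frac{v\,\lambda_0^{\kappa/\beta}}{\gamma(\kappa+\beta)}\,x^{-1-\kappa/\beta}.
\end{equation}
If instead $\mu=0$ and $\lambda(z)=1+(z^+)^p$ with $p>2$, then $v>0$ and this probability is asymptotic to $2v\,x^{-1+1/p}/(\sigma^2(p-1))$.
\end{corollary}

\begin{proof}
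Apply \eqref{local} and \eqref{tb} to $\pi((w,\infty))=\int_{(w,\infty)}e^{-\kappa z}\lambda(z)^{-1}\nu(dz)$.
\end{proof}

\begin{remark}
The rate $\lambda(z)\sim z^2\log z$ satisfies the condition $\lambda(z)/z^2\to\infty$ of \cite{KS1}, but not \eqref{int}. For this rate the limit in \eqref{local} is zero, so \eqref{KS} fails.
\end{remark}

\section{A stable limit for nonlinear Hawkes processes with centered marks}

When $\mu=0$, formula \eqref{vform} says that $M$ drifts downward at speed $v$, although it is a time change of a centered random walk. The walk needs about $t^2$ steps to reach the level $-vt$, and this determines the number of points. Let $\mathcal T_s$ be the first passage time of a standard Brownian motion below $-s$. The process $\mathcal T$ is the $\frac12$-stable subordinator, and $\mathcal T_1$ has the law of $\chi^{-2}$.

\begin{theorem}\label{stable}
Assume $\mu=0$, and let $\Pi$ be an ergodic stationary law. Under $\PP_\Pi$, as $t\to\infty$,
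\begin{equation}
\Bigl(\frac{N_{st}}{t^2}\Bigr)_{s\ge0}\Longrightarrow\Bigl(\frac{v^2}{\sigma^2}\,\mathcal T_s\Bigr)_{s\ge0}
\end{equation}
in the sense of finite-dimensional distributions. The limit is nonzero if and only if \eqref{int} holds. Under the assumptions of Theorem~\ref{stab}(ii), the convergence also holds under $\PP_0$.
\end{theorem}

\begin{proof}
By \eqref{drift}, \eqref{mom} and the ergodic theorem, $M_n/n\to-v$ almost surely along the integers. The variables $\sup_{n\le t\le n+1}(M_t-M_n)^-$ are identically distributed. They are integrable by \eqref{lad} and Lemma~\ref{key}, so they are $o(n)$ almost surely. Hence
\begin{equation}\label{min}
\frac1t\min_{n\le N_t}S_n=\frac1t\inf_{s\le t}M_s\longrightarrow-v\qquad\PP_\Pi\text{-almost surely}.
\end{equation}
Under the assumptions of Theorem~\ref{stab}(ii), the unique stationary law is ergodic, and \eqref{min} also holds $\PP_0$-almost surely by equivalence.

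Let $T(x)=\min\{n\ge0:S_n<-x\}$. For every $\eta>0$, \eqref{min} shows that eventually
\[
T((v-\eta)t)\le N_t<T((v+\eta)t).
\]
The marks are i.i.d.\ under both laws. So by Donsker's theorem the finite-dimensional distributions of $(T(xt)/t^2)_{x\ge0}$ converge to those of $(\mathcal T_{x/\sigma})_{x\ge0}$. Let $\eta\to0$, and use the stochastic continuity and scaling of $\mathcal T$. The limit is nonzero exactly when $v>0$, so Theorem~\ref{tail}(i) completes the proof.
\end{proof}

\section{Large deviations for superlinear Hawkes processes: A block approach}\label{secldp}

In this section $\mu$ may have either sign, and the process may explode. We assume that $\phi(s)<\infty$ for all $s\in\R$, that $\log\lambda$ is Lipschitz with constant $L$, and that
\begin{equation}
\lim_{z\to\infty}\frac{\lambda(z)}z=\infty,\qquad\lim_{z\to\infty}\frac{\log\lambda(z)}{z}=\beta\in[0,\infty).
\end{equation}
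Define
\begin{equation}
\theta_c=-\log\inf_{s\ge-\beta}\phi(s).
\end{equation}
By (A3) the infimum is attained at some $s_*$, and $0\le\theta_c<\infty$. We have $\theta_c>0$ exactly when $\mu<0$, or when $\mu>0$ and $\beta>0$.

The next two lemmas show that $\theta_c$ is the cost per point of a short burst that is observed before explosion.

\begin{lemma}\label{burst}
For every $\eta>0$ and all large $n$, there is $b_n\le1+\log(n+1)$ such that
\[
\PP_0(N_{b_n}=n,\ \Lambda_{b_n}\le2n)\ge e^{-(\theta_c+\eta)n}.
\]
\end{lemma}

\begin{proof}
Take $s>s_*$ and $\epsilon>0$. Under $\PP_0^s$ the marks have mean $\zeta=\phi'(s)/\phi(s)>0$. Let $A_n$ be the event that
\[
\tau_{n+1}\le1+\log(n+1),\qquad\sum_{i\le n+1}\xi_i\le2n,\qquad\xi_{n+1}\ge\frac1n,\qquad\max_{i\le n}|S_i-\zeta i|\le\epsilon n.
\]
By Lemma~\ref{escape} and the law of large numbers, $\liminf_n\PP_0^s(A_n)>0$. So \eqref{tilt} gives
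\[
\PP_0(A_n)\ge\phi(s)^ne^{-(s\zeta+|s|\epsilon)n-o(n)}.
\]
On $A_n$, \eqref{basic} gives $Z_t\le(\zeta+2\epsilon)n$ on $[\tau_n,\tau_{n+1})$. This interval therefore has length at least $1/(n\lambda((\zeta+2\epsilon)n))$. Consequently,
\[
\int_0^{1+\log(n+1)}\PP_0(N_b=n,\Lambda_b\le2n)\,db\ge
\exp\bigl\{-n\bigl[(s+\beta)\zeta-\log\phi(s)+(|s|+2\beta)\epsilon+o(1)\bigr]\bigr\}.
\]
Either $s_*=-\beta$ or $\phi'(s_*)=0$. So $(s+\beta)\zeta-\log\phi(s)\to\theta_c$ as $s\downarrow s_*$, and the lemma follows.
\end{proof}

\begin{lemma}\label{term}
Let $\theta<\theta_c$ or $\theta=0$. For all $g\in C_0$ and $T\ge0$,
\[
\int_0^T\E_g[e^{\theta N_t};N_t<\infty]\,dt\le\exp\Bigl\{C\Bigl(1+\|g\|+\int_0^T\bigl(1+|g(s)|+\lambda(g(s))\bigr)ds\Bigr)\Bigr\}.
\]
\end{lemma}

\begin{proof}
We may assume $0<\theta<\theta_c$. Suppose first that $\mu<0$. Then $s_*>0$ and
\[
\PP(\ell_1>n)\le\PP(S_n\ge0)\le\phi(s_*)^n=e^{-\theta_cn}.
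\]
So $\E[e^{\theta\ell_1}]<\infty$, and Lemma~\ref{ladder} gives $\E_g[e^{\theta N_t}]\le\exp\{C\int_0^t\lambda(g(s))\,ds\}$.

Suppose now that $\mu>0$ and $\beta>0$. Choose $r\in(0,\beta)$ and $\eta\in(0,1)$ with $e^\theta\phi(-r)<1-\eta$. The renewal density $u=\sum_{n\ge1}\rho^{*n}$ satisfies $h+h*u=1$. Hence $0\le u=\rho+\rho*u\le c_h$. Solving \eqref{basic} for $M$ gives $M=(Z-g)+u*(Z-g)$. Since $\lambda$ is superlinear, for $t\le T$ with $t<\tau_\infty$ we get
\[
rM_t\le rZ_t+\eta\Lambda_t+E,\qquad E=C\Bigl(\|g\|+\int_0^T(1+|g(s)|)\,ds\Bigr).
\]
Since $r<\beta$, we also have $e^{rz}\le C(1+\lambda(z))$. By \eqref{tilt},
\[
\PP_g(N_t=n)\le Ce^E\phi(-r)^n\,\E^{-r}_g\bigl[(1+\lambda(Z_t))e^{\eta\Lambda_t};N_t=n\bigr].
\]
On $\{N_t=n\}$ we have $\Lambda_t\le\xi_1+\cdots+\xi_{n+1}$. Also $\int_0^T\lambda(Z_t)1_{\{N_t=n\}}\,dt\le\xi_{n+1}$. Therefore
\[
\int_0^T\PP_g(N_t=n)\,dt\le Ce^E(1+T)\,\phi(-r)^n(1-\eta)^{-n}.
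\]
Multiply by $e^{\theta n}$ and sum over $n$.
\end{proof}

\begin{theorem}\label{ldp}
The limit
\begin{equation}
\Gamma(\theta)=\lim_{t\to\infty}\frac1t\log\E_0[e^{\theta N_t};N_t<\infty]
\end{equation}
exists and is finite for $\theta<\theta_c$, and equals $+\infty$ for $\theta>\theta_c$. Under $\PP_0$, $(N_t/t\in\cdot)$ satisfies the LDP on $[0,\infty]$ with rate function
\begin{equation}\label{rate}
I(x)=\sup_{\theta<\theta_c}\{\theta x-\Gamma(\theta)\},\quad x<\infty,\qquad
I(\infty)=\begin{cases}\infty,&\mu<0,\\0,&\mu\ge0.\end{cases}
\end{equation}
The function $I$ is finite on $[0,\infty)$, and $I(x)/x\to\theta_c$ as $x\to\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: good blocks.} Let $U(a,b]=\sum_{a<\tau_i\le b}(1+|Y_i|)$. Call an integer $T$ \emph{$K$-good} if $\Lambda_T\le KT$ and
\begin{equation}\label{good}
U(T-m,T]\le Km\qquad\text{for all integers }m\ge1.
\end{equation}
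By summation by parts, \eqref{good} implies
\begin{equation}\label{mem}
|G_T^\circ(u)|\le K\widetilde H(u),\qquad\text{where }\widetilde H(u)=\sum_{m\ge0}h(u+m)\to0\text{ as }u\to\infty.
\end{equation}
Property \eqref{good} is preserved when configurations are concatenated, possibly with empty gaps of integer length. For $x,y\in[0,\infty)$ define
\begin{align}
J(y)&=\lim_{\eta\downarrow0}\,\inf_K\,\liminf_{T\to\infty}\,-\frac1T\log\PP_0\bigl(|N_T/T-y|<\eta,\ T\text{ is $K$-good}\bigr),\\
I(x)&=\inf_{0\le y\le x}\{J(y)+\theta_c(x-y)\}.\label{Idef}
\end{align}
The function $J$ is lower semicontinuous. The empty configuration gives $J(0)\le\lambda(0)$, so $I$ is finite. We prove the LDP with this $I$ and identify it with \eqref{rate} at the end.

\emph{Step 2: the lower bound.} Let $y_1,y_2,d\ge0$, and let $\alpha_1,\alpha_2\ge0$ have sum $1$. Put $x=\alpha_1y_1+\alpha_2y_2+d$. We claim that for every neighborhood $O$ of $x$,
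\begin{equation}\label{lb}
\liminf_{t\to\infty}\frac1t\log\PP_0(N_t/t\in O)\ge-\alpha_1J(y_1)-\alpha_2J(y_2)-\theta_cd.
\end{equation}
We may assume $J(y_i)<\infty$. Fix $\eta>0$. There is $K\ge2$ such that, for $i=1,2$ and arbitrarily large integers $T_i$, the event
\[
A_i=\{|N_{T_i}/T_i-y_i|<\eta,\ T_i\text{ is $K$-good}\}
\]
has $\PP_0(A_i)\ge e^{-T_i(J(y_i)+\eta)}$. We regard $A_i$ as a set of marked configurations, with $\Lambda$ computed from the empty past.

Choose $\delta>0$ with $K(L\delta+e^{L\delta}-1)\le\eta$. If $\|g\|\le\delta$, then \eqref{gir} gives $\PP_g(A_i)\ge e^{-\eta T_i}\PP_0(A_i)$. Likewise, replacing $\PP_0$ by $\PP_g$ costs at most a factor $e^{-\eta n}$ for the event in Lemma~\ref{burst}. Choose an integer $a$ with $K\widetilde H(a)\le\delta$. Then choose the $T_i$ so large that $a(1+\lambda(K\widetilde H(0)))\le\eta T_i$.

We now prescribe the configuration on $(0,t]$. For $i=1,2$ in turn, lay down $\lfloor\alpha_i(t-\sqrt t)/(T_i+a)\rfloor$ blocks belonging to $A_i$, each followed by an empty gap of length $a$. Leave the rest empty until time $t-b_n$, where $n=\lfloor dt\rfloor$, and finish with the burst of Lemma~\ref{burst}. If $d=0$, leave everything after the blocks empty.

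By \eqref{mem}, each gap has conditional probability at least $e^{-\eta T_i}$. Also, the state $G$ has norm at most $\delta$ at the start of every block and of the burst. The last empty stretch has length $o(t)$ and intensity at most $\lambda(\delta)$. By the Markov property, the prescribed event has probability at least
\[
\exp\Bigl\{-t\Bigl[\sum_i\alpha_i(J(y_i)+3\eta)+(\theta_c+2\eta)d+o(1)\Bigr]\Bigr\}.
\]
On this event $|N_t/t-x|\le\eta(1+y_1+y_2)+o(1)$. Letting $\eta\to0$ proves \eqref{lb}.

\emph{Step 3: the upper bound.} We show that for $x<\infty$,
\begin{equation}\label{ub}
\lim_{\eta\downarrow0}\limsup_{t\to\infty}\frac1t\log\PP_0(|N_t-xt|\le\eta t)\le-I(x).
\end{equation}
With probability $e^{-\lambda(0)s}$ there is no point in $(0,s]$, and the process then starts afresh. So for any set $B$ of integers,
\begin{equation}\label{avg}
\PP_0(N_t\in B)\le e^{\lambda(0)}\int_t^{t+1}\PP_0(N_{t'}\in B)\,dt'.
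\end{equation}
Take $B=\{n:|n-xt|\le\eta t\}$, with $\eta<\frac12$. Take $\theta\in[0,\theta_c)$, or $\theta=0$ if $\theta_c=0$. By Chernoff's bound there is $K_0$ such that, for large $t$, the event
\[
\Omega_t=\Bigl\{\sum_{i\le(x+1)t+1}(1+|Y_i|+\xi_i)\le K_0t\Bigr\}
\]
fails with probability at most $e^{-(I(x)+1)t}$.

On $\Omega_t\cap\{N_{t'}\in B\}$, with $t'\ge t$, we have $U(0,t]+\Lambda_t\le K_0t$. Put $K=2K_0/\eta$, and let $T$ minimize $U(0,T]-KT$ over the integers in $[0,t]$. Then \eqref{good} holds. Comparison with $\lfloor t\rfloor$ gives $T\ge\lfloor t\rfloor-\eta t/2\ge(1-\eta)t$ for large $t$. Hence $\Lambda_T\le KT$, and $T$ is $K$-good.

We take a union bound over the integers $T\in[(1-\eta)t,t]$ and $n\le(x+\eta)t$, where $n$ is the value of $N_T$. Apply the Markov property at the fixed time $T$, together with \eqref{mem} and Lemma~\ref{term}. This gives
\begin{equation}\label{union}
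\int_t^{t+1}\PP_0(N_{t'}\in B,\ \Omega_t)\,dt'\le\sum_{T,n}\PP_0(N_T=n,\ T\text{ is $K$-good})\,e^{-\theta((x-\eta)t-n)+C\eta t+C_K}.
\end{equation}
Here $C$ does not depend on $K$, because $K\widetilde H\le1$ outside a bounded interval.

Let $x_\eta=(x+\eta)/(1-\eta)$. By the definition of $J$, each $y\in[0,x_\eta]$ has a neighborhood $O_y$, of radius less than $\eta$, such that for large $T$,
\[
\PP_0(N_T/T\in O_y,\ T\text{ is $K$-good})\le e^{-T(J(y)\wedge\eta^{-1}-\eta)}.
\]
Finitely many of these neighborhoods cover $[0,x_\eta]$. So the exponential growth rate of \eqref{union} is at most
\[
-\inf_{0\le y\le x_\eta}\bigl\{(1-\eta)(J(y)\wedge\eta^{-1})+\theta(x-y)\bigr\}+C\eta.
\]
Let $\eta\to0$, using the lower semicontinuity of $J$, and then let $\theta\to\theta_c$. With \eqref{avg}, this proves \eqref{ub}.

\emph{Step 4: conclusion.} By \eqref{lb} with $\alpha_1=1$ and by \eqref{ub}, the lower and upper local rates at each $x<\infty$ both equal $I(x)$. In particular $I$ is lower semicontinuous. Comparing \eqref{lb} for general $\alpha_i$ with \eqref{ub} shows that $I$ is convex.

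By \eqref{avg} and Lemma~\ref{term},
\begin{equation}\label{mgf}
\E_0[e^{\theta N_t};N_t<\infty]\le e^{C(1+t)}\qquad\text{for }\theta<\theta_c.
\end{equation}
If $\mu<0$, then $\theta_c>0$ and there is no explosion, so the local rate at $\infty$ is infinite. If $\mu\ge0$, then $\PP_0(N_t>Kt)=e^{-o(t)}$ for every $K$. This follows from Lemma~\ref{escape} when $\mu>0$, and from Lemma~\ref{burst} when $\mu=0$. So the local rate at $\infty$ is then zero. On a compact space, equality of the lower and upper local rates implies the LDP; see \cite[Theorem 4.1.11]{DZ}.

From \eqref{mgf} we get $I(x)\ge\theta x-C$ for each $\theta<\theta_c$. From \eqref{Idef} we get $I(x)\le\lambda(0)+\theta_cx$. Hence $I(x)/x\to\theta_c$. Varadhan's lemma now gives $\Gamma(\theta)=\sup_{x<\infty}\{\theta x-I(x)\}$ for $\theta<\theta_c$, the tail condition being supplied by \eqref{mgf} at a larger exponent. For $\theta>\theta_c$, the lower bound in the LDP gives $\Gamma(\theta)=\infty$. Formula \eqref{rate} follows by convex duality.
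\end{proof}

\begin{remark}
For the unmarked process, $Y\equiv1$, we have $\theta_c=\beta$, and $I$ is exactly affine on a half-line. Indeed, if $T$ is $K$-good, then $\int_0^TZ_t\,dt=\|h\|_{L^1}N_T-o(T)$. Combine this with $\lambda(z)\ge Bz-C_B$ and $\Lambda_T\le\xi_1+\cdots+\xi_{N_T+1}$. Chernoff's bound then gives $J(y)\ge\frac12(B\|h\|_{L^1}y-C_B)-y\log2$ for every $B$. So $J(y)-\beta y$ attains its minimum, and \eqref{Idef} shows that $I(x)-\beta x$ is eventually constant. For large $x$, the optimal cost is thus achieved by a single burst just before time $t$. This does not happen in the sublinear case of \cite{Zhu15}, where $\Gamma$ is finite everywhere.
\end{remark}

\begin{remark}
Existence and the tail law need no bound on the growth of $\lambda$, and no moment of $h$ beyond integrability. For uniqueness we assumed that $\log\lambda$ is Lipschitz and that $\int th(t)\,dt<\infty$. We do not know whether uniqueness holds for $h(t)=(1+t)^{-p}$ with $1<p\le2$. In that range Theorem~\ref{tail} applies to each stationary law and Theorem~\ref{stable} to each ergodic one, with a constant $v$ that could depend on the law. The monotonicity of $h$ is used in Lemmas~\ref{ladder} and~\ref{key}, and our method does not cover exciting functions that oscillate or change sign.
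\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BJKN} T. R. Bielecki, J. Jakubowski, M. Kirchner and M. Niew\k{e}g{\l}owski. Loglinear Hawkes processes: existence, nonexplosion, stability and moment bounds. arXiv:2507.11265.
\bibitem{BT} C. Bordenave and G. L. Torrisi (2007). Large deviations of Poisson cluster processes. \emph{Stoch. Models} \textbf{23} 593--625.
\bibitem{BL} K. Borovkov and G. Last (2008). On level crossings for a general class of piecewise-deterministic Markov processes. \emph{Adv. in Appl. Probab.} \textbf{40} 815--834.
\bibitem{BM} P. Br\'emaud and L. Massouli\'e (1996). Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} \textbf{24} 1563--1588.
\bibitem{CCC} P. Cattiaux, L. Colombani and M. Costa (2022). Limit theorems for Hawkes processes including inhibition. \emph{Stochastic Process. Appl.} \textbf{149} 404--426.
\bibitem{CD} G. Choquet and J. Deny (1960). Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} \textbf{250} 799--801.
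\bibitem{DS} F. Delbaen and H. Shirakawa (2002). No arbitrage condition for positive diffusion price processes. \emph{Asia-Pacific Financial Markets} \textbf{9} 159--168.
\bibitem{DZ} A. Dembo and O. Zeitouni (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.
\bibitem{Fel} W. Feller (1971). \emph{An Introduction to Probability Theory and Its Applications, Vol. II}, 2nd ed. Wiley.
\bibitem{Hawkes} A. G. Hawkes (1971). Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} \textbf{58} 83--90.
\bibitem{JO} A. Johansson and A. \"Oberg (2008). Square summability of variations and convergence of the transfer operator. \emph{Ergodic Theory Dynam. Systems} \textbf{28} 1145--1151.
\bibitem{KS1} K. Kanazawa and D. Sornette (2021). Ubiquitous power law scaling in nonlinear self-excited Hawkes processes. \emph{Phys. Rev. Lett.} \textbf{127} 188301.
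\bibitem{KS2} K. Kanazawa and D. Sornette (2023). Asymptotic solutions to nonlinear Hawkes processes: a systematic classification of the steady-state solutions. \emph{Phys. Rev. Research} \textbf{5} 013067.
\bibitem{Kar} D. Karabash (2012). On stability of Hawkes process. arXiv:1201.1573.
\bibitem{Last} G. Last (2004). Ergodicity properties of stress release, repairable system and workload models. \emph{Adv. in Appl. Probab.} \textbf{36} 471--498.
\bibitem{Mas} L. Massouli\'e (1998). Stability results for a general class of interacting point processes dynamics, and applications. \emph{Stochastic Process. Appl.} \textbf{75} 1--30.
\bibitem{OS} G. Ouillon and D. Sornette (2005). Magnitude-dependent Omori law: theory and empirical study. \emph{J. Geophys. Res.} \textbf{110} B04306.
\bibitem{Tru} W. Truccolo, U. T. Eden, M. R. Fellows, J. P. Donoghue and E. N. Brown (2005). A point process framework for relating neural spiking activity to spiking history, neural ensemble, and extrinsic covariate effects. \emph{J. Neurophysiol.} \textbf{93} 1074--1089.
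\bibitem{WZ} Y. Wang and L. Zhu (2026). Moderate deviations for nonlinear Hawkes processes. arXiv:2609.10203.
\bibitem{ZhuT} L. Zhu (2013). \emph{Nonlinear Hawkes Processes}. Ph.D. thesis, New York University. arXiv:1304.7531.
\bibitem{Zhu14} L. Zhu (2014). Process-level large deviations for nonlinear Hawkes point processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50} 845--871.
\bibitem{Zhu15} L. Zhu (2015). Large deviations for Markovian nonlinear Hawkes processes. \emph{Ann. Appl. Probab.} \textbf{25} 548--581.
\end{thebibliography}

\end{document}
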